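\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\overline{\F}_{\ell}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
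\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Torsion points on Fermat Jacobians]{Torsion points on Fermat Jacobians\\
via Jacobi sums and cyclotomic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rohrlich computed the finite subgroup generated by the cusps in the Jacobian of the Fermat curve of degree $N$. We prove that it is the whole torsion subgroup over $\Q(\mu_{2N})$ if and only if $N$ is divisible neither by $7$ nor by $12$, and we compute the index in the remaining cases. We also determine, for every $N\geq 3$, the torsion subgroup over the maximal abelian extension of $\Q$. Its order is $N^{3N-6}$, multiplied by $2^{12}$ if $7\mid N$ and by $3^{12}$ if $12\mid N$. The main new steps concern composite degrees: a non-vanishing theorem for certain combinations of cyclotomic numbers, and an induction on the order of a Jacobi sum which singles out the Klein quartic.
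\end{abstract}

\keywords{Fermat curve, cuspidal divisor class group, Jacobi sum, cyclotomic unit}
\maketitle

\section{Introduction}

In \cite{Rohrlich}, D. Rohrlich determined the subgroup generated by the cusps in the Jacobian of a Fermat curve. It is finite, and one may ask, as one does for modular curves, whether it accounts for all torsion points over the field of definition of the cusps. Earlier work on this problem goes in two directions.
\begin{enumerate}
\item
In prime degree, the torsion on the Jacobians of the cyclic quotients was studied by Gross--Rohrlich \cite{GR} and Greenberg \cite{Greenberg} (see also Kurihara \cite{Kurihara}). The Fermat Jacobian itself was studied by Tzermias \cite{Tz1,Tz3}. He showed, for instance, that in prime degree $p$ the torsion over every proper subfield of $\Q(\mu_p)$, with at most one exception, is an elementary abelian $p$-group. Galois invariants of the homology in prime degree are studied in \cite{DPSW}.
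\item
For a few small degrees the whole Mordell--Weil group is finite and has been computed. See \cite{Tz2} for degree five and \cite{IIO} for degree four.
\end{enumerate}

In this paper we solve the problem in every degree. The answer is stated in \S\ref{ss:cusp}. It follows from a more precise theorem, stated in \S\ref{ss:main}, which also covers the maximal abelian extension $\Qab$ of $\Q$.

\subsection{The cuspidal subgroup}\label{ss:cusp}
Let $N\geq 3$, let $F$ be the curve
\[ X^N+Y^N=Z^N, \]
and let $J$ be its Jacobian. The $3N$ points with $XYZ=0$ are the \emph{cusps}. They are rational over $K:=\Q(\mu_{2N})$. Let $C\subset J(K)$ be the group of classes of degree zero divisors supported on the cusps. Put $N'=N$ if $N$ is odd and $N'=N/2$ if $N$ is even.

\begin{theorem}[Rohrlich \cite{Rohrlich}]\label{thm:rohrlich}
The group $C$ is finite of order $N^{3N-6}/N'$.
\end{theorem}

We prove the following.

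\begin{theorem}\label{thm:cusp}
The equality $J(K)_{\tors}=C$ holds if and only if $7\nmid N$ and $12\nmid N$.
\end{theorem}

\subsection{Main result}\label{ss:main}
Fix a primitive $N$-th root of unity $\zeta$. Let $x,y,z$ be the automorphisms of $F$ which multiply $X,Y,Z$ respectively by $\zeta$. They generate a group $G\cong(\Z/N\Z)^2$, and $xyz=1$. The element
\[ \theta:=(1-x)(1-y)(1-z)\in\Z[G] \]
acts on $J$ as an isogeny. Define
\[
c_2=\begin{cases}2^{12}& (7\mid N)\\ 1&(7\nmid N),\end{cases}
\quad
c_3=\begin{cases}3^{12}& (12\mid N)\\ 1&(12\nmid N),\end{cases}
\quad
c_3'=\begin{cases}c_3& (9\mid N)\\ \sqrt{c_3}&(9\nmid N).\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $N\geq 3$ be arbitrary.
\begin{enumerate}
\item
The group $J[\theta]$ has order $N^{3N-6}$. It contains $C$, and $J[\theta]/C$ is cyclic of order $N'$. Moreover $K(J[\theta])=\Q(\mu_{N^2})$ and $J[\theta]\cap J(K)=C$.
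\item
The index of $J[\theta]$ in $J(\Qab)_{\tors}$ is $c_2c_3$.
\item
The index of $C$ in $J(K)_{\tors}$ is $c_2c_3'$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
The finiteness of $J(\Qab)_{\tors}$ is a special case of a theorem of Ribet \cite{Ribet}, which we do not use.
\item
When $7\mid N$ or $12\mid N$, the additional points are described in \S\ref{sect:local} as the kernels of explicit ideals.
\end{enumerate}
\end{remark}

\subsection{Jacobi sums and cyclotomic units}
Here is how the proof goes. The homology of $F$ is free of rank one over a quotient $R$ of $\Z[G]$, and the Frobenius element at a prime $\fp$ acts by a Jacobi sum $j_\fp\in R$. If $\fp$ splits in $\Q(\mu_{N^2})$, then
\[ j_\fp=1+\theta B_\fp\qquad (B_\fp\in R). \]
This is a group ring version of Iwasawa's congruence \cite{Iwasawa}. A torsion point of $J(\Qab)$ outside $J[\theta]$ gives a maximal ideal $\fm$ of $R$ which contains $B_\fp$ for all $\fp$ that split in a large cyclotomic field. We have to find all such $\fm$. Let $\ell$ be the characteristic of $R/\fm$. There are three cases.
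\begin{enumerate}
\item
\emph{All of $x,y,z$ are $1$ modulo $\fm$.} Then $B_\fp \bmod \fm$ is the power residue symbol of one cyclotomic number, and we apply a theorem of Kurihara \cite{Kurihara}. This step follows the known treatment of cyclic quotients of prime degree \cite{Greenberg,Kurihara}.
\item
\emph{Exactly one of them is $1$ modulo $\fm$.} This happens only if $N$ is not a prime power. Now a linear combination of cyclotomic numbers appears. We compute its valuations and its $\ell$-adic logarithm, and find that it vanishes in just one case. That case accounts for $12$.
\item
\emph{None of them is $1$ modulo $\fm$.} Stickelberger's theorem forces $\ell=2$ and shows that a certain Jacobi sum is fixed up to sign by squaring the characters. We reduce this identity modulo the primes dividing the order of the characters, and use (1) and (2) in an induction. Only the Klein quartic survives, and it accounts for $7$.
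\end{enumerate}
The expansion of Jacobi sums in terms of cyclotomic units is due to Iwasawa \cite{Iwasawa}, Ihara \cite{Ihara}, Anderson \cite{Anderson} and Coleman \cite{Coleman}. We need only a few coefficients, and we compute them directly.

\subsection{Notations}
For $m\geq 1$ we put $K_m=\Q(\mu_m)$ and $O_m=\Z[\mu_m]$. For $t\in(\Z/m\Z)^*$, the automorphism $\sigma_t$ of $K_m$ raises $m$-th roots of unity to the $t$-th power. If $m\mid N$, we put $\zeta_m=\zeta^{N/m}$. The fractional part of a real number is denoted by $\{\cdot\}$. We write
\[ u=1-x,\quad v=1-y,\quad w=1-z,\quad \nu_g=1+g+\dots+g^{N-1},\quad \nu_G=\sum_{g\in G}g. \]
A character $\psi$ of $G$ is identified with the triple $(\psi(x),\psi(y),\psi(z))$. It is \emph{non-degenerate} if no entry is equal to $1$.

\section{The group ring and Jacobi sums}

\subsection{Homology and cusps}
Let $H=H_1(F(\C),\Z)$, and let $R$ be the image of $\Z[G]$ in $\operatorname{End}(H)$.

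\begin{lemma}\label{lem:ideals}
In $\Z[G]$ we have $(u)\cap(v)=(uv)$ and $(u)\cap(v)\cap(w)=(\theta)$.
\end{lemma}
\begin{proof}
The first equality follows from $\Z[G]=\Z[\langle x\rangle]\otimes\Z[\langle y\rangle]$. Suppose that $uvh\in(w)$. In $\Z[G]/(w)=\Z[\langle x\rangle]$ the element $h$ is killed by $(1-x)^2$, so it is a multiple of $\nu_x$. Thus $h\in(w,\nu_x)$. Since $u\nu_x=0$, we get $uvh\in(\theta)$.
\end{proof}

Part (1) of the next proposition is due to Rohrlich \cite{Rohrlich2}.

\begin{proposition}\label{prop:homology}
\begin{enumerate}
\item The $R$-module $H$ is free of rank one. The characters occurring in $H\otimes\C$ are the non-degenerate ones, each occurring once.
\item For an ideal $\fa$ of finite index in $R$, we have $|J[\fa]|=|R/\fa|$. In particular, $|J[\theta]|=N^{3N-6}$.
\item We have $C=(u,v,w)J[\theta]$, and $R/(u,v,w)$ is cyclic of order dividing $N'$.
\end{enumerate}
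\end{proposition}
\begin{proof}
The function $(X/Z)^N$ makes $F$ a $G$-covering of $\mathbb{P}^1$, with inertia groups $\langle x\rangle,\langle y\rangle,\langle z\rangle$ over $0,1,\infty$. Let $\delta$ be a lift of the segment $[0,1]$. Its translates form a graph whose complement is a disjoint union of discs, so the cycles of this graph generate $H$. A chain $h\delta$ is a cycle if and only if $h\in(u)\cap(v)=(uv)$. Hence $H$ is generated by $uv\delta$, and $H\cong R$. The quotients of $F$ by the inertia groups have genus zero, so no degenerate character occurs. There are $(N-1)(N-2)=\operatorname{rank}H$ non-degenerate characters. This proves (1).

The intersection pairing identifies $J[\fa]$ with $\Hom(H/\bar{\fa}H,\Q/\Z)$, where the bar is the involution $g\mapsto g^{-1}$. This group has order $|R/\fa|$. Each $\alpha\in\mu_N\setminus\{1\}$ is a given entry of exactly $N-2$ non-degenerate characters, and $\prod_{\alpha\neq1}(1-\alpha)=N$. So $\det(\theta\,|\,H)=N^{3(N-2)}$, which proves (2).

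Integration of holomorphic forms is a $G$-equivariant map from $1$-chains to $H\otimes\R$. It sends a chain to a lift of the class of its boundary in $J(\C)=(H\otimes\R)/H$. By the above, it maps $\Z[G]\delta$ onto $(uv)^{-1}H$. The same argument applies to the other two real segments joining the branch points. The lifts of the three segments form a connected graph whose vertices are the cusps. Therefore
\[ C=\bigl((uv)^{-1}H+(vw)^{-1}H+(wu)^{-1}H\bigr)/H=(u,v,w)J[\theta]. \]
Finally, the elements $\nu_x$ and $\sum_{0\leq b<a<N}x^ay^b$ vanish in $R$. For the second one, note that its product with the non-zero-divisor $v$ is $\nu_x-\nu_z$. Their augmentations are $N$ and $\binom N2$, and $\gcd(N,\binom N2)=N'$.
\end{proof}

\subsection{Frobenius elements}
The letter $M$ always denotes a multiple of $2N$. Let $\sP(M)$ be the set of primes $\fp$ of $K$ lying over a prime number $p\equiv1 \bmod M$. We say that a statement holds \emph{for highly split $\fp$} if, for some $M$, it holds for all $\fp\in\sP(M)$.

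For $\fp\in\sP(2N)$ define $\ind=\ind_\fp:\F_p^*\to\Z/N\Z$ by $a^{(p-1)/N}\equiv\zeta^{\ind a}\bmod\fp$. We also apply $\ind$ to $\fp$-units of $K$. Put
\[ j_\fp=-\sum_{a\in\F_p\setminus\{0,1\}}x^{\ind a}y^{\ind(1-a)}\in\Z[G],
\qquad j_\fp(\psi)=\psi(j_\fp). \]
Since $\ind(-1)=0$, the substitutions $a\mapsto 1-a$ and $a\mapsto a/(a-1)$ show that $j_\fp$ is symmetric in $x,y,z$. We use this symmetry without further comment.

The Frobenius element at $\fp$ acts as $j_\fp$ on the torsion points of order prime to $p$. Let us recall why. Let $\pi$ be the Frobenius endomorphism of the reduction of $F$, and $\pi_\psi$ its eigenvalue on the $\psi$-line in homology. For $g\in G$, the equation $\pi P=gP$ has $p+1-\sum_\psi\pi_\psi\psi(g)^{-1}$ solutions. There are $N^2$ solutions for each $a$ with $x^{\ind a}y^{\ind(1-a)}=g$, and $N$ for each of the three inertia groups that contains $g$. Multiplying by $\psi(g)$ and summing over $g$ gives $\pi_\psi=j_\fp(\psi)$.

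\begin{proposition}\label{prop:congruence}
Let $\fp\in\sP(2N)$. The image of $j_\fp-1$ in $R$ lies in $\theta R$ if and only if $p\equiv1\bmod N^2$. In this case there is $B_\fp\in\Z[G]$, with uniquely determined image in $R$, such that
\begin{equation}\label{eq:B}
j_\fp-1+\frac{p-1}{N^2}\nu_G=\theta B_\fp .
\end{equation}
\end{proposition}
\begin{proof}
The value of $j_\fp$ is $2-p$ at the trivial character and $1$ at the other degenerate characters. So the left side of \eqref{eq:B} vanishes at all degenerate characters. If $N^2\mid p-1$, it lies in $(u)\cap(v)\cap(w)=(\theta)$. Conversely, suppose that $j_\fp-1=\theta B$ in $R$ with $B\in\Z[G]$. Then \eqref{eq:B} holds with $B_\fp=B$ at every character, hence in $\Q[G]$. This forces $N^2\mid p-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}
We have $J[\theta]\cong R/\theta R$. By Proposition \ref{prop:congruence} and Chebotarev's theorem, $K(J[\theta])=\Q(\mu_{N^2})$. The group $\Gamma=\Gal(\Q(\mu_{N^2})/K)$ is cyclic of order $N'$.

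Let $P$ generate the $R$-module $J[\theta]$. Proposition \ref{prop:homology} (3) gives $J[\theta]=C+\Z P$ and $N'P\in C$. The group $\Gamma$ acts trivially on $C$. It also acts trivially on $J[\theta]/C$, because the augmentation of $j_\fp$ is $2-p\equiv1\bmod N$. Thus $\sigma\mapsto\sigma P-P$ is an injective homomorphism $\Gamma\to C$, and $nP$ is fixed by $\Gamma$ if and only if $N'\mid n$. It follows that $[J[\theta]:C]=N'$ and $J[\theta]^{\Gamma}=C$.
\qed

\subsection{Exceptional ideals}

\begin{definition}
A maximal ideal $\fm$ of $R$ is \emph{exceptional} if $B_\fp\in\fm$ for highly split $\fp$.
\end{definition}

\begin{lemma}\label{lem:nonexc}
If $\fm$ is not exceptional, then $J(\Qab)[\fm^\infty]\subset J[\theta]$.
\end{lemma}
\begin{proof}
Let $P\in J(K_M)[\fm^\infty]$. We may assume that $M$ is divisible by $N^2$ and by the order of $P$. Choose $\fp\in\sP(M)$ with $B_\fp\notin\fm$. Then $B_\fp\theta P=(j_\fp-1)P=0$, and $B_\fp$ is invertible on $J[\fm^\infty]$.
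\end{proof}

Every maximal ideal $\fm$ of residue characteristic $\ell$ is the kernel of a homomorphism $R\to\Fl$. We call the image of $(x,y,z)$ the \emph{type} of $\fm$. It is determined up to $\Gal(\Fl/\F_\ell)$. We write $\bar B_\fp$ for the image of $B_\fp$. If an entry of the type is $1$, then $\ell\mid N$, since $\nu_x=\nu_y=\nu_z=0$ in $R$. If the type is $(1,1,1)$, then $\ell\mid N'$ by Proposition \ref{prop:homology} (3).

\section{Ideals of degenerate type}\label{sect:deg}

In this section $\ell$ is a prime divisor of $N$, and values of $\ind$ are read modulo $\ell$.

\subsection{Kummer characters}\label{ss:kummer}
Suppose that $a_1,\dots,a_n\in K^*$ are independent modulo $\ell$-th powers in $\Qab$. By Kummer theory and Chebotarev's theorem, for every $M$ the vector $(\ind a_1,\dots,\ind a_n)$ takes all values in $\F_\ell^n$ as $\fp$ runs through $\sP(M)$. On the other hand, if $a\in K^*$ is an $\ell$-th power in $\Qab$ (for example, a root of unity), then $\ind a=0$ for highly split $\fp$. Extend $\ind$ linearly to $\Fl\otimes K^*$. We see that $\ind\xi=0$ for highly split $\fp$ if and only if $\xi$ vanishes in $\Fl\otimes(\Qab)^*$.

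For $m\mid N$ and any function $f:\Z/m\Z\to\Fl$, we have
\begin{equation}\label{eq:sum}
\sum_{a\neq0,1}f(\ind a)\ind(1-a)=\sum_{k=1}^{m-1}(f(k)-f(0))\ind(1-\zeta_m^k).
\end{equation}
Here the argument of $f$ is read modulo $m$. Indeed, we may subtract a constant from $f$ because $\prod_{a\neq0,1}(1-a)=-1$. The elements $a$ with $\ind a\equiv k\bmod m$ are the roots of $T^{(p-1)/m}-\zeta_m^k$, so the product of $1-a$ over them is $1-\zeta_m^k$.

Note also that $j_\fp-1\equiv\theta B_\fp\bmod \ell\Z[G]$ for highly split $\fp$, by \eqref{eq:B}.

\subsection{The type $(1,1,1)$}
We use the following known result.

\begin{theorem}[Kurihara \cite{Kurihara}, Mazur--Wiles \cite{MW}]\label{thm:kurihara}
For a prime $\ell\geq5$, the number $E=\prod_{k=1}^{\ell-1}(1-\zeta_\ell^k)^{k^2}$ is not an $\ell$-th power in $K_\ell$.
\end{theorem}

To be precise, let $\omega$ be the Teichm\"uller character. Modulo $\ell$-th powers, $E$ generates the $\omega^{\ell-3}$-component of the cyclotomic units \cite[\S8.3]{Washington}. By \cite{MW} (see \cite[Theorem 15.7]{Washington}), the $\omega^{\ell-3}$-components of the $\ell$-parts of the class group and of the units modulo cyclotomic units have the same order. Kurihara proved that the former is trivial.

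\begin{proposition}\label{prop:type1}
An ideal of type $(1,1,1)$ is not exceptional. If $\ell=3$, then $\bar B_\fp=\ind 3$ for highly split $\fp$.
\end{proposition}
\begin{proof}
As $\ell\mid N'$, there is a ring homomorphism
\[ \Z[G]\to\F_\ell[S,T]/(S^3,T^2),\qquad x\mapsto1+S,\quad y\mapsto1+T. \]
It sends $\theta$ to $S^2T$. Put $m=\ell$ if $\ell$ is odd, and $m=4$ if $\ell=2$. We compare the coefficients of $S^2T$ in \eqref{eq:B}, and apply \eqref{eq:sum} to $f(k)=\binom k2$. For highly split $\fp$ we obtain
\[ \bar B_\fp=-\ind\eta,\qquad \eta=\prod_{k=1}^{m-1}(1-\zeta_m^k)^{\binom k2}. \]
We have to show that $\eta$ is not an $\ell$-th power in $\Qab$.

Up to a root of unity, $\eta$ equals $2^{5/2}$ if $\ell=2$ and $3^{1/2}$ if $\ell=3$. Since $2^{1/4}$ and $3^{1/3}$ are not in $\Qab$, this settles these two cases and gives the last assertion.

Let $\ell\geq5$. Pairing $k$ with $\ell-k$, we see that $\prod_k(1-\zeta_\ell^k)^k$ is an $\ell$-th power times a root of unity. So if $\eta$ is an $\ell$-th power in $\Qab$, then so is $E$. Then $K_\ell(E^{1/\ell})$ is abelian over $\Q$, and Kummer theory gives $\sigma_tE\equiv E^t$ modulo $\ell$-th powers in $K_\ell$. But the definition of $E$ gives $\sigma_{-1}E\equiv E$. Hence $E$ is an $\ell$-th power in $K_\ell$, against Theorem \ref{thm:kurihara}.
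\end{proof}

\subsection{The type $(\alpha,1,\alpha^{-1})$}
Let $\alpha\in\Fl^*$ have order $m\geq2$, with $m\mid N$. Define
\[ \xi_\alpha=\sum_{k=1}^{m-1}(\alpha^k-1)\otimes(1-\zeta_m^k)\in\Fl\otimes K_m^*. \]
The homomorphism $\Z[G]\to\Fl[T]/(T^2)$ given by $x\mapsto\alpha$, $y\mapsto1+T$ sends $\theta$ to $-(1-\alpha)(1-\alpha^{-1})T$. By \eqref{eq:sum}, it sends $j_\fp$ to $1-T\ind\xi_\alpha$. Thus for the ideal of type $(\alpha,1,\alpha^{-1})$ and highly split $\fp$,
\begin{equation}\label{eq:Bxi}
(1-\alpha)(1-\alpha^{-1})\bar B_\fp=\ind\xi_\alpha .
\end{equation}

\begin{proposition}\label{prop:xi}
The following hold in $\Fl\otimes(\Qab)^*$.
\begin{enumerate}
\item If $(m,\ell)\neq(4,3)$, then $\xi_\alpha\neq0$. Consequently, the ideal of type $(\alpha,1,\alpha^{-1})$ is not exceptional.
\item If $m$ and $\ell$ are odd, then $\xi_\alpha\neq2\xi_{\alpha^2}$.
\end{enumerate}
\end{proposition}

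Part (2) will be needed in \S\ref{ss:klein}. The proof uses an analogue modulo $\ell$ of Gauss's formula for the digamma function. For small $m$ it amounts to classical congruences for Fermat quotients, as in \cite{Lehmer}. For $a\in(\Z/m\Z)^*$ put
\[ h(a)=\sum_{1\leq n\leq \ell\{a/m\}}\frac1n\in\F_\ell. \]

\begin{lemma}\label{lem:harmonic}
Suppose that $\ell$ is odd, and let $a\in(\Z/m\Z)^*$. There is a linear form $q_a$ on $\Fl\otimes K_m^*$ such that $q_a(\xi_{\alpha^t})=h(at)$ for all $t\in(\Z/m\Z)^*$.
\end{lemma}
\begin{proof}
Let $W$ be the ring of Witt vectors of $\Fl$ and $\varphi$ its Frobenius. Define a homomorphism $q:W[1/\ell]^*\to\Fl$ by $q(\ell)=0$ and
\[ q(\epsilon)=\frac1\ell\Bigl(\frac{\epsilon^\ell}{\varphi(\epsilon)}-1\Bigr)\bmod\ell\qquad(\epsilon\in W^*). \]
For $\rho\in\mu_m(W)\setminus\{1\}$, the binomial theorem gives
\[ q(1-\rho)=-\frac1{1-\rho^\ell}\sum_{k=1}^{\ell-1}\frac{\rho^k}{k}. \]
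Embed $K_m$ in $W[1/\ell]$ so that $\zeta_m^{-a\ell}$ reduces to $\alpha$, and let $q_a$ be the linear form induced by $q$. Since $\zeta_m^{-at\ell}$ reduces to $\alpha^t$, it is enough to treat $t=1$. Take $0<a<m$. We have $(\rho^{-a\ell}-1)/(1-\rho^\ell)=\sum_{c=1}^a\rho^{-c\ell}$ and $\sum_{k=1}^{\ell-1}1/k=0$. Hence
\[ q_a(\xi_\alpha)=-\sum_{c=1}^a\sum_{k=1}^{\ell-1}\frac1k\sum_{\rho\neq1}\rho^{k-c\ell}
=-\sum_{c=1}^a\ \sum_{\substack{0<k<\ell\\ k\equiv c\ell \bmod m}}\frac mk. \]
Write $k=c\ell-nm$. The pairs $(c,k)$ in the last sum correspond bijectively to the integers $n$ with $1\leq n\leq a\ell/m$, and $-m/k=1/n$ in $\F_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:xi}]
Let $r$ be a prime with $r^b\,\|\,m$, $b\geq1$, and consider a normalized valuation of $K_m$ over $r$. The valuation of $1-\zeta_m^k$ is $r^{b-c}$ if $\zeta_m^k$ has order $r^c$, and it is $0$ if the order is not a power of $r$. So the valuation of $\xi_\alpha$ is
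\[ \sum_{c=1}^br^{b-c}\bigl(\mu(r^c)-\phi(r^c)\bigr)=-r^{b-1}\bigl(1+b(r-1)\bigr)\in\Fl, \]
where $\mu$ and $\phi$ are the M\"obius and Euler functions. The valuation of $\xi_{\alpha^2}$ is the same.

Suppose that $\xi_\alpha=0$, or that $\xi_\alpha=2\xi_{\alpha^2}$ in the situation of (2). The ramification index over $r$ in $K_M/K_m$ is a power of $r\neq\ell$. It follows that
\begin{equation}\label{eq:divides}
\ell\mid1+b(r-1)\qquad\text{whenever } r^b\,\|\,m,\ b\geq1 .
\end{equation}
Therefore $\ell$ is odd, each exponent $b$ is at least $2$, and $\ell<r^b\leq m$. Since $\mu_\ell\not\subset K_m$, an $\ell$-th root of a non-$\ell$-th power generates a non-normal extension of $K_m$. So the assumed relation holds already in $\Fl\otimes K_m^*$, and Lemma \ref{lem:harmonic} applies. Observe that $h(a)=1$ for every integer $a$ prime to $m$ in the interval $I=(m/\ell,\,2m/\ell)$.

Suppose that $m$ is odd. The interval $I$ contains a power $2^n$ with $n\geq1$, and $h(2^n)=1$. This contradicts $\xi_\alpha=0$. It also contradicts $\xi_\alpha=2\xi_{\alpha^2}$, which gives $2^nh(2^n)=h(1)=0$.

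Suppose that $m$ is even, with $2^b\,\|\,m$. Let $m_0$ be the product of the primes dividing $m$. If $b\geq3$, then $m/m_0\geq2^{b-1}\geq b+1\geq\ell$ by \eqref{eq:divides}. If $b=2$, then $\ell=3$, and $m/m_0>\ell$ unless $m=4$. Thus, unless $(m,\ell)=(4,3)$, the interval $I$ has length at least $m_0$. Its end points are not integers, so it contains an integer $a\equiv1\bmod m_0$. Then $q_a(\xi_\alpha)=1$, a contradiction.
\end{proof}

\section{Ideals of non-degenerate type}

\subsection{Jacobi sums as Hecke characters}
Let $\psi=(\zeta_m^a,\zeta_m^b,\zeta_m^c)$ be a non-degenerate character of order $m$. For $t\in(\Z/m\Z)^*$ put
\[ \Phi_\psi(t)=2-\{ta/m\}-\{tb/m\}-\{tc/m\}\in\{0,1\}. \]
Then $\Phi_\psi(t)+\Phi_\psi(-t)=1$. For a function $d:(\Z/m\Z)^*\to\Z$ and an element or ideal $\gamma$ of $K_m$, we write $\gamma^d=\prod_t\sigma_t^{-1}(\gamma)^{d(t)}$.

\begin{theorem}[Stickelberger, Weil \cite{Weil}]\label{thm:weil}
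Let $\fp\in\sP(2N)$ and $\fq=\fp\cap K_m$. Then $j_\fp(\psi)$ generates the ideal $\fq^{\Phi_\psi}$, and all its conjugates have absolute value $\sqrt p$. If $\fq=(\varpi)$ with $\varpi\equiv1\bmod m^2$, then $j_\fp(\psi)=\varpi^{\Phi_\psi}$.
\end{theorem}

Let $\ell$ be a prime not dividing $m$, and let $\lambda:O_m\to\Fl$ be a ring homomorphism.

\begin{lemma}\label{lem:ray}
Let $\gamma\in O_m$ be prime to $\ell$, and let $\sigma\in\Gal(K_m/\Q)$. For every $M$ there are $\fp\in\sP(M)$ and $\varpi\in O_m$ with $\varpi\equiv\sigma(\gamma)/\gamma\bmod\ell^2$, such that $j_\fp(\psi)=\varpi^{\Phi_\psi}$ for all non-degenerate $\psi$ of order $m$.
\end{lemma}
\begin{proof}
We may assume that $M=\ell^nM'$ with $n\geq2$, $m^2\mid M'$ and $\ell\nmid M'$. Every ray class contains a prime of degree one. So there is such a prime $(\varpi)$ with $\varpi\equiv\sigma(\gamma)/\gamma\bmod\ell^n$ and $\varpi\equiv1\bmod M'$. Its norm is $1$ modulo $M$. Take $\fp$ above it.
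\end{proof}

\begin{lemma}\label{lem:digits}
Suppose that $|d(t)|\leq\ell-1$ for all $t$, and that $\lambda(\gamma^d)=1$ for all $\gamma\in O_m$ prime to $\ell$. Then $d$ is constant on each coset of $\langle\ell\rangle\subset(\Z/m\Z)^*$, with value $0$ or $\pm(\ell-1)$.
\end{lemma}
\begin{proof}
As $t$ runs through a coset, $\lambda\sigma_t^{-1}$ runs through the embeddings of one factor $\F_{\ell^f}$ of $O_m/\ell$. So the values $d_0,\dots,d_{f-1}$ of $d$ on the coset, suitably ordered, satisfy $\sum d_k\ell^k\equiv0\bmod(\ell^f-1)$. This sum has absolute value at most $\ell^f-1$. If it is $\pm(\ell^f-1)$, all $d_k$ equal $\pm(\ell-1)$. If it is $0$, all $d_k$ vanish.
\end{proof}

\begin{definition}
A non-degenerate character $\psi$ of odd order is \emph{special} if $j_\fp(\psi^2)=\pm j_\fp(\psi)$ for highly split $\fp$. The sign may depend on $\fp$.
\end{definition}

\begin{proposition}\label{prop:nondeg}
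\begin{enumerate}
\item If $\lambda j_\fp(\psi)=1$ for highly split $\fp$, then $\ell=2$ and $\psi$ is special.
\item Let $m$ be odd. Assume that $\ell\geq7$, or that $\ell=5$ and $m$ is a power of $3$. If $\lambda j_\fp(\psi^2)=\pm\lambda j_\fp(\psi)$ for highly split $\fp$, then $\psi$ is special.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with a remark. Suppose that $m$ is odd and $\Phi_{\psi^2}=\Phi_\psi$. Then $j_\fp(\psi^2)/j_\fp(\psi)$ is a root of unity by Theorem \ref{thm:weil}, so it lies in $\mu_{2m}$. If $\lambda$ sends it to $\pm1$, then it is $\pm1$.

(1) Lemma \ref{lem:ray} with $\sigma=\sigma_{-1}$ shows that $\lambda(\gamma^d)=1$ for all $\gamma$, where $d=1-2\Phi_\psi$. As $d=\pm1$, Lemma \ref{lem:digits} gives $\ell=2$. Now take $\sigma=\sigma_2$. Since $\sigma_2(\gamma)/\gamma\equiv\gamma\bmod2$, we get $\lambda(\gamma^{\Phi_\psi})=1$ for all $\gamma$. By Lemma \ref{lem:digits}, $\Phi_\psi(2t)=\Phi_\psi(t)$, that is, $\Phi_{\psi^2}=\Phi_\psi$. Moreover $\lambda j_\fp(\psi^2)=(\lambda j_\fp(\psi))^2=1$ for highly split $\fp$, so the remark applies.

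(2) We square the hypothesis and use Lemma \ref{lem:ray} with $\sigma=\sigma_{-1}$. This gives $\lambda(\gamma^d)=1$ for all $\gamma$, where $d=4(\Phi_\psi-\Phi_{\psi^2})$. If $\ell\geq7$, Lemma \ref{lem:digits} shows that $d=0$. If $\ell=5$, it shows that $d$ is constant, because $5$ is a primitive root modulo every power of $3$. Since $d(-t)=-d(t)$, we get $d=0$ again. The remark completes the proof.
\end{proof}

\subsection{Special characters}\label{ss:klein}
A \emph{Klein character} is a permutation of a triple $(\alpha,\alpha^2,\alpha^4)$ with $\alpha$ of order $7$. If $7\mid N$, there are twelve of them.

\begin{proposition}\label{prop:klein}
Every special character is a Klein character.
\end{proposition}
\begin{proof}
Let $\psi=(\alpha,\beta,\gamma)$ be special of order $m$. For a prime $r\mid m$, let $\psi'$ be the prime-to-$r$ part of $\psi$. Choose $\lambda:O_m\to\overline{\F}_r$, so that $\lambda\psi=\lambda\psi'$ on $\Z[G]$. If $\psi'$ is degenerate, then $\lambda j_\fp(\psi)=\lambda j_\fp(\psi^2)=1$. In this case the sign in the definition is $+$, and for highly split $\fp$
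\begin{equation}\label{eq:special}
\psi(\theta)\psi(B_\fp)=\psi^2(\theta)\psi^2(B_\fp).
\end{equation}

\emph{Step 1. If $\psi'$ is trivial, then $\psi$ is a Klein character.}
The quotient $\psi^2(\theta)/\psi(\theta)=(1+\alpha)(1+\beta)(1+\gamma)$ is sent to $8$ by $\lambda$. So \eqref{eq:special} gives $\bar B_\fp=8\bar B_\fp$ for the ideal of type $(1,1,1)$. By Proposition \ref{prop:type1} we can choose $\fp$ with $\bar B_\fp\neq0$. Hence $r=7$.

The element $2$ generates the subgroup of index two in $(\Z/7^n\Z)^*$ for every $n\geq1$. Since $\sigma_2$ fixes $j_\fp(\psi)$, this number lies in $\Q(\sqrt{-7})$. Normalize the valuation over $7$ by $\operatorname{ord}7=1$. As $\psi(B_\fp)$ is a unit for it, we get
\[ \operatorname{ord}(1-\alpha)+\operatorname{ord}(1-\beta)+\operatorname{ord}(1-\gamma)=\operatorname{ord}(j_\fp(\psi)-1)\in\tfrac12\Z. \]
Each term on the left lies in $(0,1/6]$. So all three equal $1/6$, and $m=7$. A non-degenerate character of order $7$ is a Klein character or has two equal entries. In the second case the support of $\Phi_\psi$ is a multiple of $\{1,2,3\}$, which is not stable under multiplication by $2$. This contradicts Theorem \ref{thm:weil}.

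\emph{Step 2. If $\psi'$ is non-trivial, then it is non-degenerate.}
Otherwise we may assume that $\lambda\psi=(\bar\alpha,1,\bar\alpha^{-1})$ with $\bar\alpha\neq1$. Divide \eqref{eq:special} by $1-\beta$ and apply $\lambda$. By \eqref{eq:Bxi} we obtain $\ind\xi_{\bar\alpha}=2\ind\xi_{\bar\alpha^2}$ for highly split $\fp$. This contradicts Proposition \ref{prop:xi} (2).

\emph{Step 3. Induction on the number of prime divisors of $m$.}
Step 1 treats prime powers. Suppose that $m$ is not a prime power, and let $r$ be its largest prime divisor. By Step 2 and Proposition \ref{prop:nondeg} (2), the character $\psi'$ is special. By induction it has order $7$. Hence $m=7r^n$ with $r>7$. The same argument with $7$ in place of $r$ shows that the prime-to-$7$ part of $\psi$ is special. Its order is $r^n$, which contradicts Step 1.
\end{proof}

An ideal whose type has no entry $1$ is the kernel of $\lambda\psi$ for a non-degenerate $\psi$ of order prime to $\ell$. It does not contain $\theta$. So it is exceptional if and only if $\lambda j_\fp(\psi)=1$ for highly split $\fp$. Combining Propositions \ref{prop:type1}, \ref{prop:xi}, \ref{prop:nondeg} and \ref{prop:klein}, we obtain the following.

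\begin{theorem}\label{thm:list}
Every exceptional ideal is in the following list:
\begin{enumerate}
\item if $7\mid N$, the four ideals with residue field $\F_8$ whose types are reductions of Klein characters;
\item if $12\mid N$, the three ideals with residue field $\F_9$ whose types are permutations of $(i,1,-i)$, where $i^2=-1$.
\end{enumerate}
\end{theorem}

\section{The torsion at exceptional ideals}\label{sect:local}

\subsection{Preliminaries}
Let $\fm$ be an ideal in the list of Theorem \ref{thm:list}, and let $R_\fm$ be the completion of $R$ at $\fm$. We write $\fm$ also for its maximal ideal. Let $\fa_\fm(M)\subset R_\fm$ be the ideal generated by the elements $j_\fp-1$ with $\fp\in\sP(M)$. By Chebotarev's theorem,
\begin{equation}\label{eq:kernel}
J(K_M)[\fm^\infty]=\{P\in J[\fm^\infty]\mid\fa_\fm(M)P=0\}.
\end{equation}
We denote by $G_\ell$ the $\ell$-Sylow subgroup of $G$, and by $x_\ell,y_\ell,z_\ell$ the components of $x,y,z$ in it.

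Fix $\fp\in\sP(2N)$, and put $n=\ind2$. For $\alpha\in\mu_N\setminus\{1\}$, let $\tau(\alpha)=\sum_{a\neq0}\alpha^{\ind a}\exp(2\pi\sqrt{-1}\,a/p)$ be the Gauss sum. We recall the standard formulas \cite{BEW}
\begin{equation}\label{eq:gauss}
\begin{gathered}
j_\fp(\alpha,\beta,\gamma)=-\tau(\alpha)\tau(\beta)\tau(\gamma)/p,\qquad\tau(\alpha)\tau(\alpha^{-1})=p,\\
\tau(\alpha)\tau(-\alpha)=\alpha^{-2n}\tau(\alpha^2)\tau(-1)\qquad(N\text{ even},\ \alpha\neq\pm1).
\end{gathered}
\end{equation}

\subsection{The case $7\mid N$}

\begin{proposition}\label{prop:seven}
For $\fm$ as in Theorem \ref{thm:list} (1) and every $M$, we have $\fa_\fm(M)=\fm$.
\end{proposition}
\begin{proof}
We may assume that $\fm$ is the kernel of $\lambda\psi_0$, with $\psi_0=(\alpha,\alpha^2,\alpha^4)$. By symmetry, $j_\fp(\psi_0)$ is fixed by $\sigma_2$. So it lies in $\Q(\sqrt{-7})$, where $2$ splits. It divides $p$, and hence $\lambda j_\fp(\psi_0)=1$. This shows that $\fa_\fm(M)\subset\fm$.

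We have $R_\fm=\Z_2[\mu_7][G_2]$ and $\fm=(2,x_2-1,z_2-1)$. If $N$ is even, put $\psi_1=(-\alpha,-\alpha^2,\alpha^4)$ and $\psi_2=(\alpha,-\alpha^2,-\alpha^4)$. If $N$ is odd, only $k=0$ is to be considered below. The linear forms $L_k(f)=\lambda(\psi_k(f)/2)$ are a basis of the dual of $\fm/\fm^2$ over $\F_8$. From \eqref{eq:gauss} we get
\[ j_\fp(\psi_1)=\alpha^{n}j_\fp(\alpha^4,\alpha^4,\alpha^6),\qquad
j_\fp(\psi_2)=\alpha^{2n}j_\fp(\alpha,\alpha,\alpha^5). \]

Take $\fp\in\sP(M)$ and $\varpi$ as in Lemma \ref{lem:ray}, with $m=7$, $\ell=2$ and $\gamma=1+2c$, where $c\in O_7$. Then $\varpi\equiv1+2(\sigma c-c)\bmod4$, and $j_\fp(\psi_k)=\epsilon_k\varpi^{\Phi_k}$ with $\epsilon_k\in\mu_7$. Here, up to a common factor in $(\Z/7\Z)^*$, the supports of the $\{0,1\}$-valued functions $\Phi_0,\Phi_1,\Phi_2$ are
\begin{equation}\label{eq:supports}
\{1,2,4\},\qquad\{2,4,6\},\qquad\{1,2,3\}.
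\end{equation}
Since $\lambda j_\fp(\psi_k)=1$, we have $\epsilon_k=1$. Therefore
\[ L_k(j_\fp-1)=\sum_t\Phi_k(t)\,\lambda\sigma_t^{-1}(\sigma c-c). \]
Suppose that $\sum\kappa_kL_k$ vanishes on $\fa_\fm(M)$, with $\kappa_k\in\F_8$. The homomorphisms $\lambda\sigma_t^{-1}$ are linearly independent, and $c$ and $\sigma$ are arbitrary. So the $\F_8$-valued function $\sum\kappa_k\Phi_k$ is constant. Looking at the elements $5,3,6,1$ in \eqref{eq:supports}, we find that all $\kappa_k$ vanish. Nakayama's lemma finishes the proof.
\end{proof}

\subsection{The case $12\mid N$}
Let $\fm$ have residue characteristic $3$ and type $(i,1,-i)$. Put $W=\Z_3[i]$. The completion of $\Z[G]$ at $\fm$ is $A=W[G_3]$, in which $x=ix_3$, $y=y_3$ and $z=-iz_3$. A character of $A$ is non-degenerate exactly when it is non-trivial on $y$. So $R_\fm=A/(\nu)$, where $\nu$ is the sum of the elements of $\langle y_3\rangle$. Put
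\[ t=y-1,\qquad e=x_3z_3^{-1}-1,\qquad s=1+y+y^2,\qquad\fc=(e,s,t^2)\subset R_\fm. \]
Then $\theta R_\fm=tR_\fm$ and $\fc=(e,3,t^2)$, so that $R_\fm/\fc=\F_9[t]/(t^2)$.

\begin{proposition}\label{prop:twelve}
We have $\fa_\fm(M)=\theta\fc$ if $9\mid M$, and $\fa_\fm(M)=\theta\fm$ otherwise.
\end{proposition}
\begin{proof}
For $\fp\in\sP(2N)$, the element $j_\fp-1\in A$ vanishes at the characters with $y=1$. So $j_\fp-1=tb_\fp$ with $b_\fp\in A$. Let $\fb(M)\subset R_\fm$ be the ideal generated by the $b_\fp$ with $\fp\in\sP(M)$. Then $\fa_\fm(M)=\theta\fb(M)$.

Let $\rho\neq1$ be an element of $\mu_N$ of $3$-power order, and put $\beta=\rho^{-2}$. As $p\equiv1\bmod8$, the index $n$ is even. Applying the last formula of \eqref{eq:gauss} twice, we obtain
\[ j_\fp(i\rho,\beta,-i\rho)=\beta^{3n}j_\fp(\beta,\beta,\beta^{-2}). \]
This means that
\begin{equation}\label{eq:branch}
j_\fp=y^{3n}j'_\fp\qquad\text{in } R_\fm/(e)=W[y]/(\nu),
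\end{equation}
where $j'_\fp$ is the image of $j_\fp$ under the homomorphism $R\to W[y]/(\nu)$ which sends both $x$ and $y$ to $y$.

Let $\fp$ be highly split. The last homomorphism sends $\theta$ to $t^3(1+y)/y^2$. By Proposition \ref{prop:type1}, we get $j'_\fp=1+t^3b'_\fp$ with $b'_\fp\equiv-\ind3\bmod\fm$. Also $y^{3n}=(1+ts)^n$. So \eqref{eq:branch} shows that $b_\fp\in\fc$, and that
\begin{equation}\label{eq:bp}
b_\fp\equiv\kappa_\fp e+(\ind2)s-(\ind3)t^2\mod\fm\fc
\end{equation}
for some $\kappa_\fp\in\F_9$. To compute $\kappa_\fp$, we map $A$ to $\F_9[S,T]/(S^2,T^2)$ by $x_3\mapsto1+S$, $y\mapsto1+T$. Then $tb_\fp$ is sent to $2\kappa_\fp ST$. Using \eqref{eq:sum} with $f(k)=ki^k$, and pairing $k$ with $12-k$, we find
\[ 2\kappa_\fp=-\sum_{k=1}^{11}ki^k\ind(1-\zeta_{12}^k)
=-i\ind\frac{1-\zeta_{12}^5}{1-\zeta_{12}}=\pm i\ind(2+\sqrt3), \]
with a sign independent of $\fp$.

The numbers $2$, $3$ and $2+\sqrt3$ are independent modulo cubes in $\Q(\sqrt3)$. This field is real, so they remain independent in $\Qab$. By \S\ref{ss:kummer}, \eqref{eq:bp} and Nakayama's lemma, $\fb(M)=\fc$ for all sufficiently divisible $M$. In particular $\fb(M)\supset\fc$ for all $M$.

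It remains to compute $b_\fp$ modulo $\fc$ for every $\fp\in\sP(2N)$. The map $y\mapsto\zeta_3$ identifies $R_\fm/\fc$ with $W[\zeta_3]/(3)$. By \eqref{eq:branch}, it sends $b_\fp$ to
\[ \bigl(j_\fp(\zeta_3,\zeta_3,\zeta_3)-1\bigr)/(\zeta_3-1). \]
We apply the results of \S2 to the Fermat cubic. Its cuspidal group is the kernel of $(1-\zeta_3)^2$, so the numerator is divisible by $(1-\zeta_3)^2$. By Proposition \ref{prop:congruence}, it is divisible by $(1-\zeta_3)^3$ if and only if $p\equiv1\bmod9$. Hence $\fb(M)=\fc$ if $9\mid M$, and $\fb(M)=\fm$ otherwise.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:cusp}}
Part (1) of Theorem \ref{thm:main} was proved in \S2. The groups in (2) and (3) are the direct sums of their $\fm$-primary components. If $\fm$ is not in the list of Theorem \ref{thm:list}, then it contributes to neither index, by Lemma \ref{lem:nonexc} and part (1).

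Let $\fm$ be in the list. It does not contain $(u,v,w)$, so $C$ and $J[\theta]$ have the same $\fm$-component. Write $\fa_\fm(M)=\theta\fb$. By \eqref{eq:kernel} and Proposition \ref{prop:homology} (2), this component has index $|R_\fm/\fb|$ in $J(K_M)[\fm^\infty]$. For each of the four ideals over $2$, the index is $8$ by Proposition \ref{prop:seven}. For each of the three ideals over $3$, it is $81$ if $9\mid M$ and $9$ otherwise, by Proposition \ref{prop:twelve}. Taking $M$ sufficiently divisible gives (2), and taking $M=2N$ gives (3). Theorem \ref{thm:cusp} follows from (3).
\qed

\section{Examples}

\begin{example}
Theorem \ref{thm:main} gives the following orders.
\[
\begin{array}{c|cccccc}
N&3&4&5&6&7&12\\ \hline
|J(K)_{\tors}|&3^2&2^{11}&5^8&2\cdot6^{11}&2^{12}\cdot7^{14}&2\cdot3^6\cdot12^{29}\\
|J(\Qab)_{\tors}|&3^3&2^{12}&5^9&6^{12}&2^{12}\cdot7^{15}&3^{12}\cdot12^{30}
\end{array}
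\]
For $N=3$ the nine points over $K$ are the flexes of the Fermat cubic. For $N=4$ the first row agrees with the isomorphism $J(\Q(\mu_8))\cong(\Z/4\Z)^5\oplus\Z/2\Z$ of \cite{IIO}.
\end{example}

\begin{example}
Let $N$ be odd and prime to $7$. Then $J(\Q(\mu_N))_{\tors}=C$ has order $N^{3N-7}$. In particular, every torsion point of $J(\Q)$ is represented by a divisor supported on the cusps. The torsion subgroup grows by the factor $N$ over $\Q(\mu_{N^2})$, and it does not grow in any larger abelian extension of $\Q$.
\end{example}

\end{document}
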